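# A Uniform Connection Formula for Hawking Radiation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a single semiclassical formula for the decay rate of a Kerr black hole into massless particles of spin $0,\frac12,1$ and $2$. It reads $\Gamma\simeq[e^{2\mathcal S}+e^{(\omega-m\Omega)/T_H}]^{-1}$, where $\mathcal S$ is a phase integral along a complex line passing between the two horizons. The formula holds at arbitrarily low frequency, across the superradiant threshold, and through and above the top of the barrier. We prove that its relative error is at most $C/[(\ell+M\omega)(MT_H)^{1/3}]$ whenever this quantity is small, with $C$ an absolute constant, and that the exponent $1/3$ is optimal. We also obtain the corrections to all orders, with uniform bounds on the remainder.

## I. Introduction

Hawking showed that a black hole radiates into each mode at a rate given by a thermal factor times a greybody factor [1]. Damour and Ruffini traced the thermal factor to the continuation of outgoing waves across the horizon [2]. Dumlu [3] obtained both factors for a scalar field on Kerr from the Stokes phenomenon of WKB solutions. For $M\omega\ll1$ and $\ell\gg1$, with $S_D$ the barrier action, the result is

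$$
\Gamma\simeq\frac{e^{-2S_D}}{1-e^{-2P}}\quad(\omega<m\Omega),\qquad
\Gamma\simeq\frac{e^{-2S_D}}{e^{2P}-1}\quad(\omega>m\Omega), \tag{1}
$$

where $P=\pi\sqrt{1+\nu^2}$ and $\nu=(\omega-m\Omega)/2\pi T_H$. These expressions come without an error bound, and they cannot both be accurate near the superradiant threshold. There they differ by the factor $e^{2\pi}\approx535$, whereas the exact rate is continuous.

Several other approaches are available. Matched asymptotic expansions give the rate at low frequency, or near the threshold of a nearly extremal hole [4–7]. Exact representations involve infinite series, Painlevé tau functions or Nekrasov functions [8–10]. Bonelli et al. [10] recovered the barrier exponential as a limit of the last of these. Expansions about the top of the barrier are accurate there, but fail for superradiant modes [11]. Error bounds have been proved at the top of a fixed analytic barrier [12], and at low energy for potentials of the kind met in the Schwarzschild problem [13]. To our knowledge, no elementary formula has been shown to cover all these regimes on Kerr with a uniform relative error.

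Here we obtain such a formula. The monodromy at the horizon reduces the decay rate exactly to one Wronskian between the horizons. We evaluate this Wronskian along the line $\mathrm{Re}\,r=M$. For every mode that has a barrier, this line stays away from the turning points, even when they merge with each other or with the outer horizon.

The ingredients have precedents. Passing around turning points and invoking flux conservation goes back to Kemble [14], and our error control is of Olver's type [15]. Horizon monodromy was applied to greybody factors in [16]. Chakravarty and Jain [17] recently used continuation into the interior to find high-frequency reflection amplitudes, without a bound on the remainder. What we add is the choice of contour, the estimates that hold on it uniformly in all parameters, and the proof that the resulting bound is sharp.

Section II gives the exact connection formula. Section III derives the semiclassical rate, relates it to the barrier action and determines its accuracy. We conclude in Section IV. Modes well above the barrier are treated in the Appendix.

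## II. Exact Connection Formula

### A. Radial equation

We set $G=c=\hbar=1$, take $0\le a<M$ and $\omega>0$, and write

$$
b=\sqrt{M^2-a^2},\quad r_\pm=M\pm b,\quad T_H=\frac{b}{4\pi Mr_+},\quad \Omega=\frac{a}{2Mr_+}.
$$

Let $x=r-M$, $\Delta=x^2-b^2$ and $K=(r^2+a^2)\omega-am$. If $R$ is the Teukolsky radial function of spin weight $s$, with $|s|\in\{0,\frac12,1,2\}$, then $\psi=\Delta^{s/2}R$ satisfies [5,18]

$$
\partial_r(\Delta\,\partial_r\psi)+\Big[\frac{(K-isx)^2}{\Delta}+4is\omega r-\Lambda-s\Big]\psi=0 , \tag{2}
$$

where $\Lambda$ is the exact separation constant. We use the parameters

$$
L^2=\Lambda+(s+\tfrac12)^2,\qquad \mu=2M\omega,\qquad \varepsilon=b\,\omega,\qquad q=\frac{2M^2\omega-am}{b}.
$$

They satisfy $\nu=\mu+q$ and $0<\varepsilon\le\mu/2$. The constant $L^2$ is even in $s$, and $L=\ell+\frac12$ when $a=0$. We assume $L>0$, which is automatic for scalars, and remove this assumption in Appendix B.

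With $x=b\cosh\rho$ and $u\propto\Delta^{1/4}\psi$, equation (2) becomes

$$
u''=Vu,\qquad V=L^2-W^2-2isW'+V_2,\qquad V_2=\frac{s^2-\frac14}{\sinh^2\rho}. \tag{3}
$$

Primes denote $d/d\rho$, and

$$
W=\frac{K}{\sqrt\Delta}=\varepsilon\sinh\rho+\mu\coth\rho+\frac{q}{\sinh\rho}. \tag{4}
$$

### B. Continuation through the horizon

Suppose first that $\nu\neq0$, and put $\gamma=s+i\nu$. We use the Frobenius solutions at the horizon and the standard solutions at infinity:

$$
\psi_{\rm out/in}\sim(r-r_+)^{\pm\gamma/2},\qquad
\psi_{\rm up/down}\sim x^{-1}\big(e^{i\omega x}x^{i\mu-s}\big)^{\pm1}. \tag{5}
$$

The form of $\psi_{\rm up}$ holds throughout the first quadrant of the $x$ plane, and that of $\psi_{\rm down}$ throughout the fourth. On $r>r_+$ we expand

$$
\psi_{\rm up}=A_1\psi_{\rm out}+B_1\psi_{\rm in},\qquad \psi_{\rm down}=A_2\psi_{\rm out}+B_2\psi_{\rm in}.
$$

We denote the constant Wronskian $\Delta(\psi_1\partial_r\psi_2-\psi_2\partial_r\psi_1)$ by $[1,2]$.

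We need the standard expression for the greybody factor $\sigma$ [5,18]. Write $\psi_{\rm in}\propto\psi_{\rm down}+\mathcal R_s\psi_{\rm up}$. The Teukolsky–Starobinsky identities give $\mathcal R_{|s|}=\mathcal B\,\mathcal R_{-|s|}$, where $\mathcal B$ is the squared modulus of the Starobinsky constant divided by $(2\omega)^{4|s|}$, and $\mathcal B=1$ for scalars. The reflected fraction of the flux is $1-\sigma=\mathcal B|\mathcal R_{-|s|}|^2$. Hence $1-\sigma=\mathcal R_s\overline{\mathcal R_{-s}}$.

Complex conjugation reverses $s$ in (2), and exchanges in with out and up with down. Thus $\mathcal R_s=-A_2/A_1$ and $\overline{\mathcal R_{-s}}=-B_1/B_2$, so that

$$
1-\sigma=\frac{A_2B_1}{A_1B_2}=\frac{[{\rm in,down}]\,[{\rm out,up}]}{[{\rm in,up}]\,[{\rm out,down}]}. \tag{6}
$$

The decay rate is $\Gamma=\sigma/(e^{2\pi\nu}-(-1)^{2s})$.

Now continue $\psi_{\rm up}$ to the interval $(r_-,r_+)$ through the upper half plane, and $\psi_{\rm down}$ through the lower one. In the first case $(r-r_+)^{\pm\gamma/2}$ turns into $e^{\pm i\pi\gamma/2}(r_+-r)^{\pm\gamma/2}$. In the second case the exponential factor is inverted. The Wronskians outside and inside the horizon are therefore

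$$
\begin{aligned}
[{\rm down,up}]_{\rm ext}&=2b\gamma\,(A_1B_2-A_2B_1)=2i\omega,\\
[{\rm down,up}]_{\rm int}&=2b\gamma\,(e^{i\pi\gamma}A_1B_2-e^{-i\pi\gamma}A_2B_1).
\end{aligned}
$$

By (6), the second divided by the first equals $e^{-i\pi\gamma}-(e^{-i\pi\gamma}-e^{i\pi\gamma})/\sigma$. Multiplying by $e^{\pi\nu+i\pi s}$ gives

$$
\frac1\Gamma=e^{2\pi\nu}+D,\qquad D=\frac{e^{\pi\nu+i\pi s}}{2i\omega}\,[{\rm up,down}]_{\rm int}. \tag{7}
$$

This identity is exact and has the same form for bosons and fermions. It shows that $D$ is real, and it extends to $\nu=0$ by continuity.

## III. Semiclassical Approximation

We evaluate $D$ on the line $r=M+ib\sinh t$, $t\in\mathbb R$, which corresponds to $\rho=t+i\pi/2$. On this line

$$
W=X+iY,\qquad X=\mu\tanh t,\qquad Y=\varepsilon\cosh t-\frac{q}{\cosh t}.
$$

Let $p=\sqrt{L^2-W^2}$ with $\mathrm{Re}\,p\ge0$, and define the action

$$
\mathcal S=\int_0^\infty(\mathrm{Re}\,p-Y)\,dt . \tag{8}
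$$

The integral converges because $p=-iW+O(e^{-t})$ at large $t$. The large parameter of the approximation is $N$, where

$$
N^2=(L+\mu)\Big(|L-\mu|+\sqrt{\varepsilon|q|}+(\varepsilon^2\mu)^{1/3}\Big). \tag{9}
$$

We say that a mode is of class I if

$$
q\ge0\ \text{ and }\ L\ge\mu+\sqrt{\varepsilon q},\qquad\text{or}\qquad q<0\ \text{ and }\ L^2\ge\mu^2-2q^2 .
$$

All other modes are of class II. Appendix A shows that class II modes have no turning point outside the horizon, so every mode with a barrier is of class I.

We fix an order of approximation $n\ge1$ and assume $N\ge N_0(n)$. The constants in $O$, $\lesssim$ and $\asymp$ may depend on $n$ and on the number of derivatives taken. Unless we say that the parameters are held fixed, they do not depend on $M,a,\omega,\ell,m$ or $s$.

### A. Analytic continuation with error control

Since $W(-t)=-\overline{W(t)}$, it suffices to make estimates for $t\ge0$. Write $c=\cosh t$ and

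$$
h=\varepsilon c+\frac{|q|}{c}+\frac{\mu}{c^2},\qquad H=|L-\mu|+h,\qquad G=L+\mu+h,\qquad \eta=\frac hH+\frac1{c^2}.
$$

The inequality of arithmetic and geometric means gives $H\gtrsim H_0:=N^2/(L+\mu)$. Each of the three terms $h_j$ of $h$ is comparable to a multiple of $e^{t}$, $e^{-t}$ or $e^{-2t}$. Taking that exponential as the integration variable, we find

$$
\int_0^\infty h_jH^{-3/2}dt\lesssim\int_0^\infty(H_0+v)^{-3/2}dv=2H_0^{-1/2}.
$$

Consequently

$$
HG\gtrsim \frac{N^2G}{L+\mu}\ge N^2,\qquad \int_0^\infty\frac{\eta\,dt}{\sqrt{HG}}\lesssim\frac1N . \tag{10}
$$

From $1/(2c^2)\le1-\tanh t\le1/c^2$ we have $|W-\mu|\le h$. All derivatives of $W$ are also $O(h)$.

The key property of class I is that

$$
\max(L-X,0)+|Y|\gtrsim h. \tag{11}
$$

There are three cases.

- If $q\ge0$, then $L-X\ge\sqrt{\varepsilon q}+\mu/(2c^2)$, while $\varepsilon c+q/c\le|Y|+2\sqrt{\varepsilon q}$.
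- If $q<0$ and $\mu/c\le3|q|$, then $|Y|=\varepsilon c+|q|/c$ and $\mu/c^2\le3|Y|$.
- If $q<0$ and $\mu/c>3|q|$, then again $|Y|=\varepsilon c+|q|/c$. Moreover $\mu-L\le2q^2/\mu\le2\mu/(9c^2)$, so $L-X\ge\mu/(4c^2)$.

This proves (11), which says that $L-W$ lies at a distance $\gtrsim h$ from the ray $(-\infty,0]$. We deduce

$$
|L-W|\asymp H,\qquad |L+W|\asymp G,\qquad \mathrm{Re}\,p\gtrsim|p|\,h/H . \tag{12}
$$

The first relation uses $|L-\mu|\le|L-W|+h$. The second uses $|L+W|\ge\max(L,|L-W|)$, which holds because $X\ge0$. For the third, (11) gives $\pi-|\arg(L-W)|\gtrsim h/H$, while $\arg(L+W)$ has the opposite sign and modulus below $\pi/2$. In particular $|p|\asymp\sqrt{HG}\gtrsim N$.

The WKB approximations of order $n$ to $u'/u$ are $\phi^\pm=\mp p+\sum_{j=0}^{n-1}\phi_j^\pm$, where

$$
\phi_0^\pm=-\frac{p'}{2p}\pm\frac{isW'}{p},\qquad
\phi_{j+1}^\pm=\pm\frac1{2p}\Big((\phi_j^{\pm})'+\sum_{k=0}^j\phi_k^\pm\phi_{j-k}^\pm-\delta_{j0}V_2\Big). \tag{13}
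$$

Their residuals in the Riccati equation are

$$
E^\pm:=(\phi^\pm)'+(\phi^\pm)^2-V=\pm2p\,\phi_n^\pm+\sum_{j,k<n\le j+k}\phi_j^\pm\phi_k^\pm .
$$

We have $2p'/p=W'/(L+W)-W'/(L-W)$. The first two relations in (12) therefore show that $p'/p$, $W'/p$, $V_2$ and all their derivatives are $O(\eta)$. Induction in (13), applied to each $\phi_j^\pm$ together with its derivatives, gives

$$
\phi_j^\pm=O(\eta|p|^{-j}),\qquad E^\pm=O(\eta|p|^{1-n}),\qquad
\Pi:=\frac{\phi^--\phi^+}{2}=p-\frac{isW'}{p}+O\Big(\frac{\eta}{|p|}\Big). \tag{14}
$$

We next turn these approximations into exact solutions. Take a path from a base point to a singular endpoint, and write

$$
u=(\alpha+\beta)\,e^{\int\phi^+},\qquad u'=(\phi^+\alpha+\phi^-\beta)\,e^{\int\phi^+},
$$

with the integrals starting at the base point. Equation (3) is equivalent to

$$
\alpha'=-F,\qquad \beta'=2\Pi\beta+F,\qquad F=-\frac{E^+\alpha+E^-\beta}{2\Pi}.
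$$

We solve this system in the form

$$
\alpha(\rho)=1+\int_\rho^{\rm end}F\,d\tilde\rho,\qquad
\beta(\rho)=-\int_\rho^{\rm end}e^{-2\int_\rho^{\tilde\rho}\Pi}\,F\,d\tilde\rho .
$$

Suppose that there is a weight $w\ge1$ on the path such that

$$
\big|e^{-2\int_\rho^{\tilde\rho}\Pi}\big|\le w(\tilde\rho)\ \text{ whenever $\rho$ precedes $\tilde\rho$},\qquad
\int w\,\frac{|E^+|+|E^-|}{|\Pi|}\,|d\rho|\lesssim N^{-n}. \tag{15}
$$

Then the integral equations define a contraction in the supremum norm. Their solution satisfies

$$
(\alpha,\beta)=(1,0)+O(N^{-n}),\qquad (\alpha,\beta)\to(1,0)\ \text{ at the endpoint}. \tag{16}
$$

The same continuation rule holds with $\phi^+$ and $\phi^-$ exchanged, which reverses the sign of $\Pi$.

### B. Hawking radiation

Consider a mode of class I. By (12), $\mathrm{Re}\,p\gtrsim Nh/H$, and this dominates $sW'/p=O(h/H)$. Hence $\mathrm{Re}\,\Pi\ge-C\eta/|p|$. By (10) and (14), condition (15) holds with a constant weight. This applies to $\phi^+$ on the path from $t=0$ to $+\infty$, and to $\phi^-$ on the path from $t=0$ to $-\infty$.

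The two resulting solutions decay at their respective endpoints. With the normalization $u=(b\cosh t)^{1/2}\psi$, they must therefore be $u_{\rm up}/C_+$ and $u_{\rm down}/C_-$ for some constants $C_\pm$. On the line we have $[1,2]=i(u_1u_2'-u_1'u_2)$. Evaluating at $t=0$ gives

$$
[{\rm up,down}]_{\rm int}=2i\,\Pi(0)\,C_+C_-\big(1+O(N^{-n})\big). \tag{17}
$$

To find $C_+C_-$, let $T\to\infty$ at fixed parameters and put $y=b\sinh T$. From (5) at $x=\pm iy$,

$$
u_{\rm up}(T)\,u_{\rm down}(-T)\sim y^{-1}e^{-2\omega y-\pi\mu-i\pi s}.
$$

On the other hand, subtracting the two residuals gives the identity

$$
\phi^\pm=\mp\Pi-\frac{\Pi'}{2\Pi}+\frac{E^--E^+}{4\Pi}.
$$

The function $\Pi=p\,(1+O(1/N))$ does not wind around zero, and $\Pi(\pm T)\sim\omega y$. By (16), the same product is therefore asymptotic to

$$
C_+C_-\,\frac{\Pi(0)}{\omega y}\,\exp\Big(-\int_{-T}^T\Pi\,dt+O(N^{-n})\Big).
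$$

We compare the two expressions and substitute in (17) and (7). Since $\int_{-T}^TY\,dt=2\omega y-\pi q+o(1)$ and $\nu-\mu=q$, the result is

$$
D=\exp\Big(\lim_{T\to\infty}\int_{-T}^T(\Pi-Y)\,dt+O(N^{-n})\Big).
$$

Because $p(-t)=\overline{p(t)}$, the term $p-Y$ contributes $2\mathcal S$. The spin term $-isW'/p$ contributes $-2is\,\mathrm{Re}\arcsin(W(T)/L)$, which tends to zero. The rest of the exponent is $O(1/N)$, and it is real because $D$ is real. For class I we have thus proved

$$
\frac1\Gamma=e^{2\pi\nu}+\exp\Big(2\mathcal S+2\sum_{j=1}^{n-1}\mathcal S_j+O(N^{-n})\Big), \tag{18}
$$

where

$$
\mathcal S_j=\frac14\,\mathrm{Re}\int_{-\infty}^\infty(\phi_j^--\phi_j^+)\,dt=O(N^{-j}).
$$

After one integration by parts, the first correction is

$$
\mathcal S_1=\mathrm{Re}\int_0^\infty\Big[\frac{1-4s^2}{8p\cosh^2t}+\frac{s^2W'^2}{2p^3}+\frac{W^2W'^2}{8p^5}\Big]dt . \tag{19}
$$

For class II we prove in Appendix A that

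$$
\sigma=1+O(N^{-n}),\qquad \nu\gtrsim N,\qquad \pi\nu-\mathcal S\gtrsim N . \tag{20}
$$

These modes have $\Gamma=e^{-2\pi\nu}(1+O(N^{-n}))$, and $e^{2\mathcal S}$ is negligible beside $e^{2\pi\nu}$.

Combining the two classes gives the main result. *There are absolute constants $C$ and $N_0$ such that, for every $0\le a<M$, every $\omega>0$ and every mode $(s,\ell,m)$ with $N\ge N_0$,*

$$
\boxed{\ \Gamma=\frac{1+\delta}{e^{2\mathcal S}+e^{(\omega-m\Omega)/T_H}},\qquad|\delta|\le\frac CN .\ } \tag{21}
$$

Equations (18) and (20) refine this to every order. At leading order the spin enters only through $L$, and the statistics of the particle drops out. Multiplying by $e^{2\pi\nu}-(-1)^{2s}$ gives the greybody factor with the same relative error.

### C. Analytic structure of the action

Suppose that the quartic $\mathcal Q=K^2-L^2\Delta$ has a zero in $r>r_+$, and that $\nu\ne0$. The quartic is positive on $[M,r_+]$ and at infinity, and its four roots sum to zero. It therefore has exactly two zeros $r_3\le r_4$ outside the horizon. The other two have negative sum, so they are either real and less than $M$, or complex with negative real part.

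It follows that $f=(\sqrt{\mathcal Q}-K)/\Delta$, with $\sqrt{\mathcal Q}\sim K$ at infinity, is holomorphic in the quadrant $\mathrm{Re}\,r>M$, $\mathrm{Im}\,r>0$. It decays there as $r^{-2}$. On the vertical boundary $f\,dr=(ip-W)\,dt$, so $\mathcal S=\mathrm{Im}\int_M^{M+i\infty}f\,dr$.

We move the contour to the real axis, passing above the singular points. The root $\sqrt{\mathcal Q}$ is positive for $r>r_4$, positive imaginary on $(r_3,r_4)$, and negative on $[M,r_3)$. Since $K(r_+)=b\nu$, the residue of $f$ at $r_+$ is $-\max(\nu,0)$. Only the barrier and the clockwise half circle around $r_+$ contribute to the imaginary part. Hence

$$
\mathcal S=S+\pi\max(\nu,0),\qquad S=\int_{r_3}^{r_4}\frac{\sqrt{L^2\Delta-K^2}}{\Delta}\,dr . \tag{22}
$$

The case $\nu=0$ follows by continuity. For modes with a barrier, (21) becomes

$$
\Gamma=\frac{1+O(1/N)}{e^{2S}+e^{2\pi\nu}}\quad(\omega\le m\Omega),\qquad
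\Gamma=e^{-2\pi\nu}\,\frac{1+O(1/N)}{e^{2S}+1}\quad(\omega\ge m\Omega). \tag{23}
$$

The action $S$ is a complete elliptic integral of the type evaluated in [3]. The quartic $K^2-\Lambda\Delta+b^2$ used there is replaced by $\mathcal Q$, which is a modification of Langer's kind [19].

For a thick barrier, the weights multiplying $e^{-2S}$ in (23) are $1$ and $e^{-2\pi\nu}$. They agree with those of (1) when $|\nu|\gg1$, and they join continuously at the threshold. For $\nu\gg1$, (23) contains Kemble's formula $\sigma\simeq(1+e^{2S})^{-1}$. For bosons with $\nu<0$, it gives the superradiant gain $-\sigma\simeq(1-e^{2\pi\nu})/(e^{2S}+e^{2\pi\nu})$.

As a check, let $a=0$ and $\omega\to0$. Then (8) and (19) give

$$
\mathcal S=L\Big(\log\frac{4L}{\varepsilon}-1\Big)+o(1),\qquad 2\mathcal S_1\to\frac{\frac5{12}-2s^2}{L}.
$$

In this limit Page's result [6] can be written, for both statistics, as

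$$
\Gamma\sim\frac12\Big[\frac{(\ell-s)!\,(\ell+s)!}{(2\ell)!\,L!}\Big]^2\varepsilon^{2L}.
$$

Stirling's series turns this into $(e\varepsilon/4L)^{2L}\exp[(2s^2-\frac5{12})/L+O(L^{-2})]$, in agreement with (18).

### D. Accuracy near extremality

Let $\zeta=(\varepsilon/\mu)^{1/3}=(2\pi r_+T_H)^{1/3}<1$. The last term in (9) is $\mu\zeta^2$, and $|L-\mu|+\mu\zeta^2\ge\zeta^2(L+\mu)/2$. Appendix B shows that $L+\mu\ge\ell/4$. Therefore

$$
N\gtrsim(\ell+M\omega)\,(MT_H)^{1/3}. \tag{24}
$$

Formula (21) is thus asymptotically exact at all frequencies at once when $\ell^3MT_H\to\infty$. If either $L/(2M\omega)$ or $am/(2M^2\omega)$ stays away from $1$, then (9) gives $N\gtrsim\ell+M\omega$, and there is no loss as $a\to M$.

We now show that the bound is attained. Take scalar modes with $q=0$ and $L^2=\mu^2(1+\xi\zeta^2)$, where $\xi\ge0$ is fixed. They are of class I and have $N\asymp\mu\zeta$. By homogeneity, $\mu\zeta\mathcal S_1$ is a continuous function of $\xi$ and $\zeta$ alone.

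Put $z=\zeta e^t/2$ and let $\zeta\to0$. Then $p^2/(\mu\zeta)^2\to Q=\xi+z^{-2}-2iz$. By (12), $\mu\zeta$ times the integrand of (19) is bounded by a multiple of $(z+z^{-2})^{-1/2}$. Dominated convergence gives

$$
\mu\zeta\,\mathcal S_1\to g(\xi)=\frac1{32}\,\mathrm{Re}\int_0^\infty\frac{(z\,\partial_zQ)^2}{Q^{5/2}}\,\frac{dz}{z}.
$$

At $\xi=0$, $Q$ has no zero in the sector $0\le\arg z\le\pi/6$, so we may rotate the contour to $z=e^{i\pi/6}v$. There $Q=e^{-i\pi/3}(v^{-2}+2v)$, and the integral is $e^{i\pi/6}$ times a positive number. Hence $g(0)>0$. Since $g$ is real analytic on $[0,\infty)$, we can fix $\xi>3$ with $g(\xi)\ne0$.

For small $\zeta$ these parameters have a barrier, because $W^2=\mu^2(1+3\zeta^2+O(\zeta^4))<L^2$ at $\sinh\rho=1/\zeta$. So $\mathcal S\ge\pi\nu$ by (22). Equation (18) with $n=2$ then gives, for large $\mu$,

$$
|\delta|\ge|\mathcal S_1|-O(N^{-2})\gtrsim1/N .
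$$

Appendix B shows that, for each fixed small $\zeta$, actual modes approach this value of $\xi$ as $m\to\infty$. They have $\ell\asymp\mu$, so both sides of (24) are comparable. Hence neither the order $1/N$ in (21) nor the exponent $1/3$ can be improved.

## IV. Conclusion

We have expressed the inverse decay rate of a Kerr black hole as the sum of $e^{(\omega-m\Omega)/T_H}$ and an interior Wronskian, and evaluated that Wronskian with uniform error bounds. The two scalar low-frequency formulas (1) are replaced by the single formula (21). It applies to spins $0,\frac12,1$ and $2$ at all frequencies, its error bound is sharp, and its corrections are given to all orders.

We have not computed numerical values for the constants, and we make no claim when $N$ is of order one. By (9), this happens at large $\ell$ only if the three conditions $MT_H=O(\ell^{-3})$, $2M\omega-m=O(\ell^{-3})$ and $L^2-4M^2\omega^2=O(1)$ hold together.

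## Appendix

### A. Modes above the barrier

We prove (20), working first on the real $\rho$ axis. We may assume $n\ge4|s|+1$.

**Absence of turning points.** In class II with $q\ge0$, we have $L-\mu<\sqrt{\varepsilon q}\le\frac12(\varepsilon\sinh\rho+q/\sinh\rho)$. With $q<0$, we have $L<\mu$ and $\mu\cosh\rho-L\sinh\rho\ge\sqrt{\mu^2-L^2}\ge\sqrt2\,|q|$. In both cases (4) gives

$$
W-L\gtrsim\varepsilon\sinh\rho+\frac{|q|}{\sinh\rho}+\mu(\coth\rho-1)>0 . \tag{25}
$$

The defining inequalities also give $\varepsilon,\mu,|q|,L\lesssim\nu$, and hence $N\lesssim\nu$. We take $p=-i\sqrt{W^2-L^2}$.

**Near the horizon.** There is a small absolute constant $\rho_1$ such that, on the complex disc $|\rho|\le2\rho_1$,

$$
\rho W=\nu\,(1+O(\rho^2)),\qquad \rho\,p=-i\nu\,(1+O(\rho^2)),\qquad \phi_0^\pm=\frac{\frac12\pm s}{\rho}+O(\rho).
$$

The double poles cancel in $(\phi_0^\pm)'+(\phi_0^\pm)^2-V_2$. The recursion (13) and Cauchy's estimates then give $\phi_j^\pm=O(\nu^{-j}\rho)$ for $j\ge1$ and $|\rho|\le\rho_1$. Thus $E^\pm/\Pi=O(\nu^{-n})$ on this disc.

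Consider the spirals $\rho=\rho_1e^{(-1\pm i)\tau}$, $\tau\ge0$, similar to the spiral Stokes curves of [20]. They have finite length, and $\pm\mathrm{Re}(\Pi\,d\rho/d\tau)\ge\nu/2$ along them.

**Away from the horizon.** For $\rho\ge\rho_1$, define $h,H,G,\eta$ as before with $c=\cosh\rho$. The function $W-\mu$ and its derivatives are $O(h)$, so (25) gives

$$
W-L\asymp H,\qquad W\asymp W+L\asymp G .
$$

The estimates (10) and (14) therefore hold here too.

Choose the base point $\rho_0\ge\rho_1$ to minimize $G$. Since $h$ is convex in $c$, the function $G$ increases away from $\rho_0$ in both directions. The term $p$ in $\Pi$ is imaginary, and the spin term integrates to $s\log(W+\sqrt{W^2-L^2})$. For $\rho$ between $\rho_0$ and $\tilde\rho$, it follows that

$$
\big|e^{\mp2\int_\rho^{\tilde\rho}\Pi}\big|\lesssim\Big(\frac{G(\tilde\rho)}{L+\mu}\Big)^{2|s|}\lesssim\Big(\frac{|p(\tilde\rho)|}{N}\Big)^{4|s|}.
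$$

We take $w$ to be a constant multiple of the last expression. By (10), $\int w\,\eta\,|p|^{-n}d\rho\lesssim N^{-n}$.

**The four solutions.** For the horizon solutions we go from $\rho_0$ to $\rho_1$ and then follow the spiral whose sign is that of $\phi^\pm$. We keep $w$ constant on the spiral, which then contributes $O((\nu/N)^{4|s|}\nu^{-n})=O(N^{-n})$ to the integral in (15).

For the solutions at infinity we go from $\rho_0$ to a distant point $x_2$ and then follow $x=x_2\pm iy$, $y\ge0$, again with $w$ constant. At fixed parameters and large $|x|$, we have $\Pi\,d\rho\sim-i\omega\,dx$ and $E^\pm/\Pi=O(|x|^{-n})$. The first condition in (15) therefore persists on this ray. The ray contributes $O(x_2^{4|s|-n})$ to the integral, which is less than $N^{-n}$ once $x_2$ is large enough.

Each solution given by (16) decays at the end of its path, while an independent solution grows there. The two built from $\phi^+$ are therefore multiples of $u_{\rm out}$ and $u_{\rm up}$. The two built from $\phi^-$ are multiples of $u_{\rm in}$ and $u_{\rm down}$.

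The ratio (6) does not depend on normalizations, and we evaluate it at $\rho_0$. Each Wronskian in the numerator is $O(|\Pi|N^{-n})$, and each one in the denominator has modulus $\asymp|\Pi|$. Hence $1-\sigma=O(N^{-2n})$.

**The action.** Let $L_c=W(\rho_c)$ be the minimum of $W$ on $\rho>0$. Since $W$ decreases on $(0,\rho_1]$, we have $\rho_c\ge\rho_1$. With $d=H(\rho_c)$, the estimates above give

$$
L_c-L\asymp d,\qquad |L_c-\mu|\lesssim d,\qquad L_c\asymp G(\rho_c)\ge\max(d,\mu),\qquad dL_c\gtrsim N^2 .
$$

Replacing $L$ by $L_c$ produces a double turning point, and so gives parameters of class I. The derivations of (12) and (22) did not require $L$ to come from an eigenvalue. Hence $\mathcal S(L_c)=\pi\nu$, and on the vertical line

$$
\pi\nu-\mathcal S=\int_0^\infty\Big(\mathrm{Re}\sqrt{L_c^2-W^2}-\mathrm{Re}\sqrt{L^2-W^2}\Big)dt .
$$

The integrand is nonnegative, because $\mathrm{Re}\sqrt z$ is nondecreasing in $\mathrm{Re}\,z$.

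Since $h(\rho_c)\le d$, $h\to\infty$ and $|h'|\le2h$, there is a unit interval of $t$ on which $h\asymp d$. On it, (12) for $L_c$ shows that $L_c^2-W^2$ has modulus $\asymp dL_c$ and argument bounded away from $\pm\pi$. In such a sector, the derivative of $\mathrm{Re}\sqrt z$ with respect to $\mathrm{Re}\,z$ is $\gtrsim|z|^{-1/2}$. As $L_c^2-L^2\asymp dL_c$, the integrand on this interval is $\gtrsim\sqrt{dL_c}\gtrsim N$. This completes the proof of (20).

### B. The separation constant

The number $L^2-s^2-\frac14$ is an eigenvalue of the self-adjoint angular operator [5]

$$
-\frac1{\sin\theta}\partial_\theta\sin\theta\,\partial_\theta+U,\qquad
U=\Big(\frac{m+s\cos\theta}{\sin\theta}-a\omega\sin\theta\Big)^2+4a\omega s\cos\theta .
$$

Comparison with $a=0$ by the min-max principle, and the pointwise lower bound on $U$, give respectively

$$
L^2\ge(\ell+\tfrac12)^2-2\mu\ell,\qquad L^2\ge\max(m-|s|-a\omega,0)^2-2|s|\mu . \tag{26}
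$$

If $\mu\le\ell/4$, the first inequality gives $L\ge\ell/\sqrt2$. So $L+\mu\ge\ell/4$ in all cases.

If $L^2\le0$, we set $L=0$ in the definitions of $\mathcal S$, $N$, $H$, $G$ and the two classes. The first inequality in (26) gives $\ell\le2\mu$, so $N\asymp\mu$. For large $N$ the second gives $|L^2|\le2|s|\mu$ and $m\le a\omega+O(\sqrt\mu)$. Thus $q>0$, and the mode is of class II. Since $|L^2|\ll\mu^2\le W^2$ on the real axis, the true $p^2=L^2-W^2$ obeys all the estimates of Appendix A. Equations (20), (21) and (24) therefore hold for these modes as well.

Finally, we construct the modes used in Section III D. Fix $a$ close to $M$, and let $s=0$, $\omega=am/(2M^2)$ and $E=\mu^2(1+\xi\zeta^2)$. Near the equator, $E-U$ is $m^2$ times a fixed positive smooth function. Let $\chi$ be a fixed smooth cutoff supported there. The function

$$
\chi(\theta)\exp\Big(i\int\sqrt{E-U}\,d\theta\Big)
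$$

has fixed norm and satisfies the eigenvalue equation up to an error of norm $O(m)$. By self-adjointness, an eigenvalue lies within $O(m)$ of $E$. The corresponding modes have $q=0$ and $L^2/\mu^2\to1+\xi\zeta^2$ as $m\to\infty$.

## References

1. S. W. Hawking, Commun. Math. Phys. **43**, 199 (1975).
2. T. Damour and R. Ruffini, Phys. Rev. D **14**, 332 (1976).
3. C. K. Dumlu, *Stokes Phenomenon and Hawking Radiation*, arXiv:2009.09851.
4. A. A. Starobinsky and S. M. Churilov, Sov. Phys. JETP **38**, 1 (1974).
5. S. A. Teukolsky, Astrophys. J. **185**, 635 (1973); S. A. Teukolsky and W. H. Press, Astrophys. J. **193**, 443 (1974).
6. D. N. Page, Phys. Rev. D **13**, 198 (1976).
7. J. Maldacena and A. Strominger, Phys. Rev. D **56**, 4975 (1997).
8. S. Mano, H. Suzuki and E. Takasugi, Prog. Theor. Phys. **95**, 1079 (1996).
9. B. Carneiro da Cunha and F. Novaes, arXiv:1506.06588.
10. G. Bonelli, C. Iossa, D. Panea Lichtig and A. Tanzini, arXiv:2105.04483.
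11. Z.-X. Huang and P.-C. Li, arXiv:2512.23510; for a review of the method, see R. Konoplya and A. Zhidenko, arXiv:2610.24356.
12. T. Ramond, Commun. Math. Phys. **177**, 221 (1996).
13. O. Costin, W. Schlag, W. Staubach and S. Tanveer, arXiv:0804.2282; O. Costin, R. Donninger, W. Schlag and S. Tanveer, arXiv:1105.4221.
14. E. C. Kemble, Phys. Rev. **48**, 549 (1935); N. Fröman and P. O. Fröman, *JWKB Approximation* (North-Holland, 1965).
15. F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974).
16. A. Neitzke, arXiv:hep-th/0304080; A. Castro, J. M. Lapan, A. Maloney and M. J. Rodriguez, arXiv:1304.3781.
17. J. Chakravarty and D. Jain, arXiv:2612.35647.
18. S. Chandrasekhar, *The Mathematical Theory of Black Holes* (Oxford, 1983), Chapters 8–10.
19. R. E. Langer, Phys. Rev. **51**, 669 (1937).
20. T. Miyachi, R. Namba, H. Omiya and N. Oshita, *Path to an exact WKB analysis of black hole quasinormal modes*, arXiv:2503.17245.
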